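# An elementary proof of the classification of composed inclusions of $A_3$ and $A_4$ subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that exactly four standard invariants arise from composing an $A_3$ subfactor with an $A_4$ subfactor, and likewise for two $A_4$ subfactors. We give a short proof of both statements, including existence and uniqueness. The infinitely many unwanted cases are excluded by a single computation. Each would give a six-dimensional representation of the fusion ring in which a product of two positive operators has trace $2-\sqrt5<0$.

## 1. Introduction

**Theorem A** (Liu [L, Theorems 1.1 and 1.2]). *Consider inclusions $N\subset P\subset M$ of $\mathrm{II}_1$ factors in which $P\subset M$ has principal graph $A_4$.*

1. *Exactly four standard invariants of $N\subset M$ occur when $N\subset P$ has principal graph $A_3$.*
2. *Exactly four occur when $N\subset P$ has principal graph $A_4$.*

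The possible fusion rules are indexed by $n\in\{1,2,\dots,\infty\}$. In case 1 this goes back to Bisch and Haagerup, and finite $n$ corresponds to their $n$-th "fish graph". The main difficulty is to exclude $4\le n<\infty$.

**Previous proofs.** Liu [L] solves for a generator in a graph planar algebra and obtains a contradiction from recursions of periods 5 and 20 in $n$. For existence he cites constructions of Bisch–Jones, Bisch–Haagerup and Izumi. Izumi, Morrison and Penneys [IMP] independently treated $n\le3$ and excluded $4\le n\le10$ by jellyfish calculations.

The simplest previous proof I know is that of He and Liu [HL1]. They determine the irreducible representations of the $n$-th fusion ring and compute the formal codegrees $n\bigl(1+1/(4\sin^2(\pi j/n))\bigr)$. They then apply Ostrik's arithmetic theorems on formal codegrees [O1, O2], which rest on the modularity of the Drinfeld centre. Uniqueness is a separate graphical argument. Their companion paper [HL2] constructs and classifies the analogous categories with any finite number of generators. They do not assume unitarity, so their results are more general than Theorem A.

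**What is new.** The contribution here is a simpler proof, with two new steps.

* *Nonexistence* (§3). All finite $n\ge4$ are excluded by the diagonal entries of two $6\times6$ matrices, and these entries do not depend on $n$. There is no case analysis, character table, formal codegree or Drinfeld centre. The only arithmetic is the substitution $\sqrt5\mapsto-\sqrt5$.
* *The phase in the uniqueness proof* (Lemma 3). It is fixed by a few applications of one relation, without rotation eigenvalues or a graph planar algebra embedding.

The other steps are short versions of known arguments, credited where they occur and proved in full. We quote only general facts on C\*-tensor categories, the Temperley–Lieb description of $A_3$ and $A_4$, and the correspondence between subfactors and Q-systems recalled in §6.

## 2. Pairs of Fibonacci objects

Tensor categories are strict, and juxtaposition of objects denotes the tensor product. A *unitary tensor category* is a rigid C\*-tensor category with simple unit, direct sums and subobjects. Put
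$$\varphi=\frac{1+\sqrt5}{2},\qquad q=\frac{1-\sqrt5}{2},\qquad r=\varphi^{-1/2},\qquad\text{so that}\quad q^2=q+1,\quad r^2=-q .$$

A *Fibonacci object* in a C\*-tensor category is an object $x$ with isometries $s:\mathbf 1\to xx$ and $t:x\to xx$ such that $ss^*+tt^*=1$ and
$$
\begin{aligned}
1\otimes s&=-q\,(s\otimes1)+r\,(t\otimes1)t,\\
(1\otimes t)t&=r\,(s\otimes 1)+q\,(t\otimes1)t,\\
(1\otimes t)s&=(t\otimes 1)s .
\end{aligned}\tag{1}
$$
These are the associativity constraints of the category $\mathrm{Fib}$, the even part of $A_4$. They imply that $x$ is self-dual and that
$$(t^*\otimes1)(1\otimes t)t=q\,t. \tag{2}$$

A *pair* consists of two Fibonacci objects $a,b$ in a unitary tensor category. Its *word category* is the full subcategory on the words in $a,b$. Its *order* $n$ is the least $k\ge1$ for which the two alternating words of length $k$ are isomorphic, or $\infty$ if there is no such $k$. For finite $n$, let $\Delta_a$ and $\Delta_b$ be the alternating words of length $n$ beginning with $a$ and $b$.

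Theorem A will follow from the next statement.

**Theorem B.** *The orders that occur are exactly $1,2,3,\infty$. For two pairs of the same order, there is a unique strict tensor $*$-isomorphism of their word categories that preserves $a,b$ and their maps $s,t$.*

We begin with the well-known fusion rules (compare [IMP, HL1]).

**Lemma 1.** *The alternating words of length at most $n$ are simple. They are pairwise non-isomorphic, except that $\Delta_a\cong\Delta_b$.*

*Proof.* Write $\langle\cdot,\cdot\rangle=\dim\operatorname{Hom}$. The objects $a,b$ have dimension $\varphi<2$, so they are simple. Suppose the claim holds up to length $k$, where $1\le k<n$. Let $wx$ be alternating of length $k+1$, and write $w=yw'$, where $x,y$ are letters. Frobenius reciprocity gives
$$\langle wx,wx\rangle=1+\langle yw',yw'x\rangle=1+\langle w',w'x\rangle+\langle w,w'x\rangle=1,$$
since $w',w,w'x$ are distinct alternating words of length at most $k$. Words of different lengths have different dimensions. Words of equal length are covered by the definition of $n$. ∎

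**The polygon.** Take these simple objects as vertices. Join $l$ to $h$ by an edge labelled $x$ when $h$ is the alternating word $lx$. This gives a $2n$-gon, or a line if $n=\infty$, with edges labelled alternately $a$ and $b$. On such an edge,
$$lx\cong h,\qquad hx\cong l\oplus h .$$
Hence the vertices are all the simple objects generated by $a,b$.

Call $l\to h$, $h\to l$ and the *pause* $h\to h$ the *$x$-steps* on this edge. Then $\operatorname{Hom}(g',gx)$ has dimension one if $g\to g'$ is an $x$-step, and is zero otherwise. A *walk* is a sequence of consecutive steps, and its letters spell a word.

For finite $n$ we number the vertices by $\mathbb Z/2n$. Put $[0]=\Delta_a$. For $1\le j\le n$, let $[-j]$ and $[j]$ be the alternating words of length $n-j$ beginning with $a$ and $b$ respectively. Thus $[\pm n]=\mathbf 1$. We write $\bar\jmath$ for $-j$. Left multiplication by $a$ is given by
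$$a[j]=[1-j],\qquad a[1-j]\cong[j]\oplus[1-j]\qquad(1\le j\le n). \tag{3}$$
Exchanging the names of $a$ and $b$ reverses the signs of the vertices.

## 3. Finite orders $n\ge4$ are impossible

Suppose $4\le n<\infty$, and let $R$ be the fusion ring generated by $a,b$.

**Proposition 2.** *There is a six-dimensional complex representation $\pi$ of $R$ with*
$$\operatorname{Tr}\bigl((\pi(a)-q)(\pi(b)-q)\bigr)=2+\sqrt5 .$$

This is impossible. Apply to all matrix entries a field automorphism of $\mathbb C$ that sends $\sqrt5$ to $-\sqrt5$. Since $R$ has integer structure constants, the result is another representation $\pi'$ of $R$, and
$$\operatorname{Tr}\bigl((\varphi-\pi'(a))(\varphi-\pi'(b))\bigr)=2-\sqrt5<0 .$$
But $R\otimes\mathbb C$ is a finite-dimensional C\*-algebra, so $\pi'$ is a $*$-representation for some inner product. The elements $a,b$ are self-adjoint with spectrum in $\{\varphi,q\}$. Both factors are therefore positive operators, and the trace of their product is nonnegative.

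*Proof of Proposition 2.*

**Step 1: the representation.** Let $c_i$, for $i\in\mathbb Z/6$, be alternating letters, with $c_1$ the label of the edge $\{0,1\}$. Put
$$H=\bigoplus_{z_0,\dots,z_5}\ \bigotimes_{i\in\mathbb Z/6}\operatorname{Hom}\bigl([z_i],[z_{i-1}]c_i\bigr).$$
Choosing a nonzero morphism for each step gives $H$ a basis indexed by the closed walks spelling $c_1\cdots c_6$. Write elementary tensors as $(f_i)_i$. For an object $y$ define
$$\pi(y)(f_i)_i=\sum_{v_0,\dots,v_5}\Bigl((v_{i-1}^*\otimes1_{c_i})(1_y\otimes f_i)\,v_i\Bigr)_i, \tag{4}$$
where $v_i:[z_i']\to y[z_i]$ runs over the isometries in an orthogonal decomposition of $y[z_i]$ into simple objects. (These are the "topological symmetry" operators of a periodic anyon chain; compare [F].)

Each $v_i$ occurs once linearly and once conjugate-linearly. So (4) is independent of the decompositions, and depends only on the isomorphism class of $y$. It is additive in $y$, and $\pi(\mathbf 1)=1$. Decomposing $y'y[z_i]$ in two stages, by the isometries $(1_{y'}\otimes v_i)v_i'$, shows that $\pi(y'y)=\pi(y')\pi(y)$. Thus $H$ is an $R$-module.

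The shift $i\mapsto i+2$ permutes the basis and commutes with (4). Let $V$ be the quotient module in which each walk is identified with its shifts.

**Step 2: a basis of $V$.** A walk with alternating letters keeps its direction around the polygon until it pauses. It can pause only when heading away from $0$, and a pause reverses its direction. Hence a closed walk visits $0$.

Between consecutive visits, it cannot go around the polygon, because $2n>6$. So it makes an *excursion* $0,1,\dots,k,k,\dots,1,0$, or the negative of one. Denote these by $(2k+1)^+$ and $(2k+1)^-$, recording the number of steps. In particular $1^\pm$ is the pause at $0$ on the edge $\{0,\pm1\}$.

The lengths are odd, so the signs alternate. Therefore $V$ has the following basis. The last three columns are explained in Steps 3 and 4.

| | excursions | $z_0\cdots z_5$ | folded | diagonal of $\pi(a)$ | diagonal of $\pi(b)$ |
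|---|---|---|---|---|---|
| $A$ | $1^+1^-1^+1^-1^+1^-$ | $000000$ | $000000$ | $q^3$ | $q^3$ |
| $B_+$ | $3^+1^-1^+1^-$ | $011000$ | $000000$ | $1-q^3$ | $q^2$ |
| $B_-$ | $1^+1^-1^+3^-$ | $0000\bar1\bar1$ | $0000\bar1\bar1$ | $q^2$ | $1-q^3$ |
| $C$ | $3^+3^-$ | $0110\bar1\bar1$ | $0000\bar1\bar1$ | $0$ | $0$ |
| $D_+$ | $5^+1^-$ | $012210$ | $00\bar1\bar100$ | $0$ | $q$ |
| $D_-$ | $1^+5^-$ | $00\bar1\bar2\bar2\bar1$ | $00\bar1\bar2\bar2\bar1$ | $q$ | $0$ |

**Step 3: blocks.** *Fold* a vertex sequence by replacing each $j>0$ with $1-j$. By (3), the operator $\pi(a)$ on $H$ preserves the folded sequence. On $V$, it is therefore block diagonal with blocks
$$\{A,B_+\},\quad\{B_-,C,D_+\},\quad\{D_-\}.$$
By symmetry, $\pi(b)$ has blocks
$$\{A,B_-\},\quad\{B_+,C,D_-\},\quad\{D_+\}.$$
A block of the first kind meets a block of the second kind in at most one element. So *only diagonal entries contribute to the required trace.*

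**Step 4: diagonal entries.** We first find the coefficient of a closed walk $\gamma$ in $\pi(a)\gamma\in H$. By (3), it is zero if $\gamma$ visits a positive vertex.

Otherwise $[z_i]=a[1-z_i]$ for all $i$, and the only relevant term of (4) has $v_i=t\otimes1_{[1-z_i]}$. There are two kinds of step.

* Suppose the $i$-th step is not $1^+$. Its image under $j\mapsto1-j$ is again a $c_i$-step, since the reflected vertices lie in $\{1,2,3\}$ and $3<n$. So $f_i=1_a\otimes f$ for some $f$. As $t^*t=1$, formula (4) returns $f_i$ unchanged.
* Suppose the $i$-th step is $1^+$. Then $[1]c_i=\Delta_b$, and $f_i$ is a multiple of $(1_a\otimes U)(t\otimes1_{[1]})$ for a unitary $U:a[1]\to[1]c_i$. By (2), formula (4) returns $qf_i$.

The coefficient is thus $q^m$, where $m$ is the number of excursions $1^+$ in $\gamma$.

Now pass to $V$. The walk $A$ is its own only shift. The folded sequences of $B_-,C,D_\pm$ have no shift symmetry, so for these walks no other shift of $\gamma$ occurs in $\pi(a)\gamma$. This gives five of the six diagonal entries of $\pi(a)$.

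The block $\{A,B_+\}$ is a $2\times2$ matrix satisfying $X^2=X+1$. It is not scalar, since its entry $q^3$ is neither $\varphi$ nor $q$. Its trace is therefore $1$, and the entry at $B_+$ is $1-q^3$. The entries of $\pi(b)$ follow by reversing signs.

**Step 5: the trace.** The diagonals of $\pi(a)-q$ and $\pi(b)-q$ are
$$(q^2,\,-3q,\,1,\,-q,\,-q,\,0)\qquad\text{and}\qquad(q^2,\,1,\,-3q,\,-q,\,0,\,-q).$$
The trace of the product is $q^4-6q+q^2=3-2q=2+\sqrt5$. ∎

## 4. Uniqueness

For finite $n$, choose a unitary $U:\Delta_a\to\Delta_b$. We use the following operators on words.

* $t_i$ applies $t$ to the $i$-th letter.
* $s_i$ uses $s$ to insert a doubled letter in positions $i,i+1$.
* $u_i$ applies $U$ or $U^*$, whichever fits, to the letters in positions $i,\dots,i+n-1$.

Products are read from right to left. We have $u_iu_i=1$. Operators on disjoint letters commute up to renumbering; for example, $t_1u_i=u_{i+1}t_1$ for $i\ge2$.

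**Lemma 3.** *If $n\le3$, there is exactly one choice of $U$ for which*
$$u_1t_nu_1=u_2t_1\qquad\text{on both }\Delta_a\text{ and }\Delta_b. \tag{5}$$

Relation (5) is an analogue of two-colour associativity in Soergel calculus [E].

*Proof.* On $\Delta_x$, both sides are isometries into an alternating word of length $n+1$, which contains the simple object $\Delta_x$ exactly once. So there are phases $\kappa_a,\kappa_b$ with
$$u_1t_nu_1=\kappa_x\,u_2t_1\qquad\text{on }\Delta_x. \tag{6}$$
Multiplying $U$ by a phase $\mu$ replaces $(\kappa_a,\kappa_b)$ with $(\bar\mu\kappa_a,\mu\kappa_b)$. It therefore suffices to prove $\kappa_a\kappa_b=1$.

*Case $n=1$.* Relation (6) reads $t_1u_1=\kappa_xu_1u_2t_1$. Applying it twice gives $t_1=t_1u_1u_1=\kappa_a\kappa_bt_1$.

*Case $n=2$.* On $ab$, relation (6) gives $t_2u_1=\kappa_au_1u_2t_1$ and $t_1u_1=\bar\kappa_bu_2u_1t_2$. Put $T=t_1t_2=t_3t_1$ and $W=u_2u_1u_3u_2$. Using the first identity once and the second twice gives
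$$Tu_1=\kappa_a\bar\kappa_b^{\,2}\,WT\qquad\text{on }ab.$$
The same holds with $a,b$ exchanged. Since $WW=1$, we get $T=Tu_1u_1=\bar\kappa_a\bar\kappa_bT$.

*Case $n=3$.* On $aba$, relation (6) gives
$$
\begin{aligned}
u_1t_3\,(u_2t_1)&=\bar\kappa_a\,(u_1t_3u_1)\,t_3u_1=\bar\kappa_a\kappa_b\,u_2t_1t_3u_1,\\
(u_3t_2)\,u_1t_3&=\bar\kappa_a\,u_2t_4\,(u_2u_1t_3)=\bar\kappa_a\kappa_b\,u_2t_4t_1u_1 .
\end{aligned}
$$
Since $t_1t_3=t_4t_1$, it follows that
$$u_3t_2u_1t_3=u_1t_3u_2t_1\qquad\text{on }aba. \tag{7}$$

Let $\xi=t_3u_1t_3u_1t_3$, which maps $aba\to abaaba$ and $bab\to babbab$. On $aba$, using (6) and then (7) shifted by one position,
$$
\begin{aligned}
u_4\,\xi&=\kappa_a\,u_4t_3u_2t_1t_3=\kappa_a\,(u_4t_3u_2t_4)\,t_1=\kappa_a\,(u_2t_4u_3)\,t_2t_1,\\
u_1\xi u_1&=\kappa_a^2\,u_2t_1t_3u_2t_1=\kappa_a^2\,(u_2t_4u_3)\,t_1t_1 .
\end{aligned}
$$
The map $u_2t_4u_3$ is an isometry, and $(t_1t_1)^*t_2t_1=q$ by (2). Hence
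$$\xi^*u_1u_4\,\xi=\bar\kappa_a\,q\,U\qquad\text{on }aba.$$
By symmetry, $\xi^*u_1u_4\,\xi=\bar\kappa_b\,q\,U^*$ on $bab$. These two maps are adjoint to each other, so $\kappa_a=\bar\kappa_b$. ∎

Next we show that these relations determine everything. The method is the jellyfish algorithm of [BMPS], used for this problem in [IMP, L].

An *$n$-system* consists of two Fibonacci objects $a,b$ in a C\*-tensor category and, if $n<\infty$, a unitary $U:\Delta_a\to\Delta_b$ satisfying (5). The unit need not be simple. A *diagram* is a formal composite of the operators $s_i,t_i,s_i^*,t_i^*,u_i$.

For an edge $\{l,h\}$ of the polygon labelled $x$, identify the word $h$ with $lx$, using $U$ when $lx=\Delta_b$. Assign to the steps $l\to h$, $h\to l$ and $h\to h$ the isometries
$$1:h\to lx,\qquad 1_l\otimes s:l\to hx,\qquad 1_l\otimes t:h\to hx .$$
By composition, a walk $p$ from $\mathbf 1$ to $g$ spelling $w$ gives an isometry $v_p:g\to w$, which is a diagram. For fixed $w$, these isometries have orthogonal ranges and $\sum_pv_pv_p^*=1_w$.

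**Lemma 4.** *In an $n$-system, every diagram $f:w\to w'$ satisfies*
$$f=\sum_{p,p'} m_{p'p}\,v_{p'}v_p^*,$$
*where $p,p'$ have the same endpoint and the scalars $m_{p'p}$ depend only on $n$ and the formal diagram. In particular, every diagram $\mathbf 1\to\mathbf 1$ is a scalar.*

*Proof.* For finite $n$, we first eliminate all $u_i$ with $i>1$. Write $\Delta_x=xX$. On this word, (5) says $u_1u_2t_1=t_nu_1$. Applying it twice gives
$$u_1u_2u_3\,t_1t_1=t_nt_n\,u_1,\qquad u_1u_2u_3\,t_2t_1=t_{n+1}t_n\,u_1 .$$
By (1), $r\,s_i=t_{i+1}t_i-q\,t_it_i$ when the inserted letter equals the $i$-th letter. So
$$u_1u_2s_1u_1=u_1u_2u_3s_1=s_nu_1 .$$
Cancel $u_1$, and then the untouched last letter; tensoring with a letter is faithful because $s$ is an isometry. We obtain $u_1u_2s_1=s_n$ on $X$. Therefore, on $x\Delta_x$,
$$u_2=u_1\,(u_1u_2)(s_1s_1^*+t_1t_1^*)=u_1\,(s_ns_1^*+t_nu_1t_1^*).$$
The adjoint of this formula expresses $u_2$ on $x\Delta_y$ for $y\ne x$. Shifting these formulas expresses each $u_{i+1}$ through $u_i$ and the maps $s,t,s^*,t^*$. By induction, only $u_1$ is needed.

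It remains to see that $u_1,s_i,t_i$ and their adjoints send each $v_p$ to a combination of the $v_{p'}$ with coefficients independent of the system.

Exactly one walk from $\mathbf 1$ spells $\Delta_a$, and exactly one spells $\Delta_b$. Their isometries are $1$ and $U$. So $u_1$ simply exchanges these initial segments of $p$.

The maps $s_i$ and $t_i$ change $p$ at one vertex or one step, within a single edge $\{l,h\}$. By (1), they act by
$$
\begin{aligned}
s&:\quad l\mapsto lhl,\qquad h\mapsto -q\,hlh+r\,hhh,\\
t&:\quad lh\mapsto lhh,\qquad hl\mapsto hhl,\qquad hh\mapsto r\,hlh+q\,hhh .
\end{aligned}\tag{8}
$$
The five right-hand sides form an orthonormal basis for the span of the two-step walks on that edge. So $s^*$ and $t^*$ act by the transposed matrices. ∎

*Proof of uniqueness in Theorem B.* By §3 and Lemma 3, a pair of order $n$ is an $n$-system in exactly one way. By Lemma 1, the diagrams $v_{p'}v_p^*$ form a basis of $\operatorname{Hom}(w,w')$. By Lemma 4, composition, tensor product, adjoints and the maps $s,t$ have coefficients in these bases that depend only on $n$. Matching the bases gives the required isomorphism.

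Any isomorphism preserving $s,t$ preserves $U$, by Lemma 3. It therefore preserves every diagram, and so it is unique. ∎

## 5. Existence

For $n=1$, take $a=b$ in $\mathrm{Fib}$. For $n=2$, take the two generators of $\mathrm{Fib}\boxtimes\mathrm{Fib}$.

For $n=3$ and $n=\infty$ we use a path model, in the spirit of [L] and [HL2]. Assign to a word the Hilbert space whose orthonormal basis consists of all walks spelling it, with arbitrary starting vertex. Morphisms are the bounded operators that preserve both endpoints. Concatenation of walks makes this a C\*-tensor category.

Define $s,t$ for both letters by (8). On each edge, (8) describes $\mathrm{Fib}$ acting on itself, so $a$ and $b$ are Fibonacci objects. For $n=\infty$ this is already an $\infty$-system.

For $n=3$, the $a$-edges are $\{3,\bar2\},\{\bar1,0\},\{1,2\}$, and the $b$-edges are their negatives. There are twenty $aba$-walks. Nine appear in the table below, and the other eleven are
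$$3\bar2\bar10,\ \ \bar2321,\ \ 210\bar1,\ \ 2100,\ \ \bar1012,\ \ \bar1011,\ \ \bar100\bar1,\ \ 123\bar2,\ \ 1221,\ \ 0\bar1\bar23,\ \ 0\bar1\bar2\bar2. \tag{9}$$
The $bab$-walks are the negatives of these twenty. For each pair of endpoints other than $(0,0)$, there is either one walk of each kind or none. Let $U$ send the $aba$-walk to the $bab$-walk. For the endpoints $(0,0)$ put
$$U(0\bar1\bar10)=-q\,0110+r\,0000,\qquad U(0000)=r\,0110+q\,0000 .$$
Then $U$ is unitary. Negation exchanges $a$ with $b$ and $U$ with $U^*$, so it suffices to check (5) on $aba$.

No walk in (9) has the same endpoints as a $ba$-walk. Since $babb\cong abab\cong aaba\cong ba\oplus aba$, all the spaces occurring in (5) are one-dimensional at those endpoints. Each operator then sends a walk to a single walk with coefficient $1$, and (5) holds.

For the other nine walks, applying $u_2$ to the second column and $u_1$ to the third gives the same result, shown in the fourth. Only the last two rows use $q^2=q+1$ and $r^2=-q$.

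| $p$ | $t_1p$ | $t_3u_1p$ | common value |
|---|---|---|---|
| $\bar2\bar2\bar10$ | $r\,\bar23\bar2\bar10+q\,\bar2\bar2\bar2\bar10$ | $r\,\bar2\bar1010+q\,\bar2\bar1000$ | $r\,\bar23210+q\,\bar2\bar2\bar100$ |
| $\bar1000$ | $\bar10000$ | $r\,\bar1\bar1010+q\,\bar1\bar1000$ | $r\,\bar10110+q\,\bar10000$ |
| $110\bar1$ | $r\,1210\bar1+q\,1110\bar1$ | $r\,10\bar1\bar2\bar1+q\,10\bar1\bar1\bar1$ | $r\,123\bar2\bar1+q\,110\bar1\bar1$ |
| $1100$ | $r\,12100+q\,11100$ | $r\,10010+q\,10000$ | $r\,12210+q\,11000$ |
| $0012$ | $r\,0\bar1012+q\,00012$ | $r\,01232+q\,01222$ | $r\,0\bar1\bar232+q\,00122$ |
| $0011$ | $r\,0\bar1011+q\,00011$ | $00001$ | $r\,0\bar1\bar101+q\,00001$ |
| $000\bar1$ | $r\,0\bar100\bar1+q\,0000\bar1$ | $r\,00\bar1\bar2\bar1+q\,00\bar1\bar1\bar1$ | $r\,0\bar1\bar2\bar2\bar1+q\,000\bar1\bar1$ |
| $0\bar1\bar10$ | $00\bar1\bar10$ | $-q\,01100-q\,00010+rq\,00000$ | $-q\,00110+r\,00000$ |
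| $0000$ | $r\,0\bar1000+q\,00000$ | $r\,01100+rq\,00010+q^2\,00000$ | $r\,0\bar1\bar100+rq\,00110+q^2\,00000$ |

We now have an $n$-system for $n=3$ and for $n=\infty$. Keep only the closed linear span of the diagrams. This is a rigid C\*-tensor category, and its unit is simple by Lemma 4. Adjoining direct sums and subobjects gives a unitary tensor category [LR].

For $1\le k<n$, the two alternating words of length $k$ lead from the vertex $\mathbf 1$ to different vertices, so they are not isomorphic. The pair therefore has order exactly $n$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

**Subfactors and Q-systems.** We use the standard correspondence [LR, M], spelled out for these composites in [IMP]. Given $N\subset P\subset M$, put $\iota={}_NL^2(P)_P$. Consider the Q-systems
$$Q_1=\bar\iota\iota,\qquad Q_2={}_PL^2(M)_P,$$
and let $\mathcal E$ be the full unitary tensor category of $P$–$P$ bimodules that they generate. We need three general facts.

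* The triple $(\mathcal E,Q_1,Q_2)$ determines the standard invariant of $N\subset M$. It is the one generated by the $Q_1$–$Q_2$ bimodule $Q_1Q_2$ in $\mathcal E$.
* Every unitary tensor category generated by two irreducible Q-systems arises this way. Indeed, it is a full category of bimodules over a $\mathrm{II}_1$ factor $P$ [BHP]. Then $Q_2$ defines $M$, while $Q_1$ defines an extension of $P$ whose downward basic construction is $N$.
* The even part of $N\subset M$ is generated by the summands of the bimodules $\iota(Q_2Q_1)^kQ_2\bar\iota$, hence by those of all $\iota X\bar\iota$ with $X\in\mathcal E$. It is thus Morita equivalent to $\mathcal E$. So the global index of $N\subset M$ is $\dim\mathcal E=\sum_{X\text{ simple}}d(X)^2\in[1,\infty]$.

The standard invariants of $A_3$ and $A_4$ subfactors are Temperley–Lieb [GHJ]. For $A_4$, the Q-system is $xx\cong\mathbf 1\oplus x$ for a Fibonacci object $x$, with multiplication proportional to $1\otimes s^*\otimes1$. For $A_3$, it is the group algebra $\mathbf 1\oplus\theta$, where $\theta\not\cong\mathbf 1$ generates $\mathrm{Hilb}(\mathbb Z/2)$ with trivial associator.

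**Two $A_4$ subfactors.** Here $\mathcal E$ is generated by a pair $(a,b)$, and $Q_1=aa$, $Q_2=bb$. By Theorem B there are exactly four triples, indexed by $n\in\{1,2,3,\infty\}$. By Lemma 1 their global indices are
$$d_n=1+2\sum_{k=1}^{n-1}\varphi^{2k}+\varphi^{2n}\quad(n=1,2,3),\qquad d_\infty=\infty .$$
These are distinct, so there are exactly four standard invariants.

**$A_3$ with $A_4$.** Here $\mathcal E$ is generated by $\theta$ and a Fibonacci object $b$. Since the associator of $\theta$ is trivial, we may assume $\theta\theta=\mathbf 1$ strictly.

Put $a=\theta b\theta$, with the conjugated maps $s,t$. Let $n$ be the order of the pair $(a,b)$, and let $\mathcal W$ be its word category. Conjugation by $\theta$ is a strict automorphism $\sigma$ of $\mathcal W$ that exchanges the two Fibonacci objects. By Theorem B, $n\in\{1,2,3,\infty\}$, and $n$ determines both $\mathcal W$ and $\sigma$.

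Every word in $\theta,b$ has the form $w$ or $w\theta$ with $w\in\mathcal W$. By Lemma 1, every nontrivial simple object generated by $a,b$ has dimension greater than one, so $\theta$ is not among them. Hence
$$\operatorname{Hom}(w,w'\theta)=0,\qquad \operatorname{Hom}(w\theta,w'\theta)=\operatorname{Hom}(w,w')\otimes1_\theta,\qquad 1_\theta\otimes f=\sigma(f)\otimes1_\theta .$$
Thus $\mathcal E$ is the completion of the crossed product $\mathcal W\rtimes_\sigma\mathbb Z/2$ under sums and subobjects. The triple $(\mathcal E,\mathbf 1\oplus\theta,bb)$ is therefore determined by $n$.

Conversely, take a pair of order $n\in\{1,2,3,\infty\}$. Theorem B, applied to $(a,b)$ and $(b,a)$, supplies $\sigma$. Its uniqueness statement gives $\sigma^2=\mathrm{id}$. So all four crossed products exist. Their global indices $2d_n$ are distinct, and there are exactly four standard invariants. ∎
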